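\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{lem}[thm]{Lemma}

\title{Inflectional loci of scrolls via jets on the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=\mathbb P(\mathcal V)\subset\mathbb P^N$ be a scroll over a
smooth projective variety $Y$ of any dimension. We give a short proof
of the formula of Lanteri, Mallavibarrena and Piene for the class of
the $k$th inflectional locus of $X$, and of their theorem on the
osculating sheaves of $X$. Both follow from one observation: the
natural map from the $k$-jets of $\mathcal V$ on $Y$ to the $k$-jets
of the hyperplane bundle on $X$ has constant rank, and its kernel can
be read off from a list of monomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\mathbb P^N=\mathbb P(V)$ be a non-degenerate complex
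scroll of dimension $n$ over a smooth projective variety $Y$ of
dimension $m$. Thus $X=\mathbb P(\mathcal V)$ is the bundle of
one-dimensional quotients of a vector bundle $\mathcal V$ of rank
$n-m+1$ on $Y$, with projection $\pi\colon X\to Y$, and the hyperplane
bundle $\mathcal L$ is the tautological quotient of $\pi^*\mathcal V$.
In particular, $\mathcal V=\pi_*\mathcal L$ and
$V\subseteq H^0(X,\mathcal L)=H^0(Y,\mathcal V)$. Taylor expansion to
order $k$ defines a map
\[
j_k\colon V_X=V\otimes\mathcal O_X\to\mathcal P^k_X(\mathcal L)
\]
to the bundle of principal parts. If $s_k$ is its generic rank, the
$s_k\times s_k$ minors of $j_k$ cut out the $k$th inflectional locus
$\Phi_k$. Its points are those at which the $k$th osculating space of
$X$ is smaller than at a general point.

Because the fibers of $\pi$ are linear spaces, $s_k$ is at most a
number $r_k$ that depends only on $k$, $m$ and $n$. Lanteri,
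Mallavibarrena and Piene computed the class of $\Phi_k$ when $s_k=r_k$
and $\Phi_k$ has the expected codimension, first for $m=1$ in
\cite{LMP1} and then for all $m$ in \cite{LMP2}. The difficulty is that
for $k\ge2$ the map $j_k$ is nowhere surjective, so its target must be
replaced by a bundle of rank $r_k$ before Porteous' formula can be
used. They define a sheaf $\mathcal E_k$ in terms of the cokernel of
$j_k$. To prove that it is locally free they construct an auxiliary
bundle from the multiplication map
$\pi^*S^{k-1}\Omega_Y\otimes\Omega_X\to S^k\Omega_X$, complete a
$3\times3$ diagram, and argue by induction on $k$. They then obtain
$c(\mathcal E_k)$ from a presentation of the auxiliary bundles and the
relative tangent and Euler sequences, through a telescoping product.

Here we start instead from the jets of $\mathcal V$ on $Y$. The map
$j_k$ factors through a natural map
$\theta_k\colon\pi^*\mathcal P^k_Y(\mathcal V)\to
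\mathcal P^k_X(\mathcal L)$, which does not depend on $V$.
Lemma~\ref{lem} shows that the image $\mathcal F_k$ of $\theta_k$ is a
subbundle of rank $r_k$, and that it is an extension of
$\pi^*\mathcal P^{k-1}_Y(\mathcal V)$ by
$\pi^*S^k\Omega_Y\otimes\mathcal L$. The class formula,
Theorem~\ref{thm-class}, is Porteous' formula for
$V_X\to\mathcal F_k$, and its $k+1$ factors come from the $k+1$ graded
pieces of $\mathcal F_k$. The cokernel of $j_k$, the auxiliary bundles,
the diagram and the tangent bundle of $X$ do not enter, and there is
nothing to cancel. The structure theorem for the osculating sheaves,
Theorem~\ref{thm-sheaves}, is therefore no longer needed for the
formula, but it follows from the same lemma. These two statements are
Theorems 2 and 3 of \cite{LMP2}. No result of \cite{LMP1} or
\cite{LMP2} is used in their proofs.

The ingredients have precedents. The local coordinates and the final
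appeal to Porteous' formula are as in \cite{LMP1,LMP2}. The map
$\theta_k$ is used by Mallavibarrena and Piene
\cite[Proposition~4.3]{MP}, who prove that its adjoint is an
isomorphism
$\mathcal P^k_Y(\mathcal V)\cong\pi_*\mathcal P^k_X(\mathcal L)$. For
a scroll over a curve, Hitching \cite[Section~3]{Hi} determines which
sections of $\mathcal V$ have zero $k$-jet at a given point of $X$, in
order to describe the osculating space there. This is the case $m=1$ of
the pointwise calculation in Lemma~\ref{lem}. For decomposable scrolls
over curves, the idea of expressing $j_k$ through jets on the base goes
back to Piene and Sacchiero \cite{PS}; see also \cite{LM}. What we add
is the description of the image of $\theta_k$ as a vector bundle, and
the resulting proofs.

The two theorems are proved in Section~\ref{sec-scrolls}.
Section~\ref{sec-divisor} illustrates the method when $\Phi_k$ is a
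divisor.

\section{Scrolls}\label{sec-scrolls}

We keep the notation of the Introduction. Points are closed points,
$\mathcal G(x)$ is the fiber at $x$ of a vector bundle $\mathcal G$,
and a subbundle is a subsheaf with locally free quotient. For $k\ge0$
put
\[\textstyle
r_k=(n-m)\binom{m+k-1}{m}+\binom{m+k}{m}.
\]

We need only the basic properties of principal parts
\cite[16.7, 16.10]{EGA}. If $\mathcal G$ is a vector bundle on a smooth
variety $Z$, then $\mathcal P^k_Z(\mathcal G)$ is a vector bundle whose
fiber at $z$ is the space
$\mathcal G_z/\mathfrak m_z^{k+1}\mathcal G_z$ of $k$-jets of local
sections. Truncation of jets gives exact sequences
\begin{equation}\label{jets}
0\to S^k\Omega_Z\otimes\mathcal G\to\mathcal P^k_Z(\mathcal G)
\to\mathcal P^{k-1}_Z(\mathcal G)\to0,
\end{equation}
where $\mathcal P^{-1}_Z(\mathcal G)=0$. Pulling jets back to $X$ and
then applying $\pi^*\mathcal V\to\mathcal L$, we get a map
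\[
\theta_k\colon\pi^*\mathcal P^k_Y(\mathcal V)\to
\mathcal P^k_X(\pi^*\mathcal V)\to\mathcal P^k_X(\mathcal L),
\]
compatible with truncation. At a point $x$, it sends the $k$-jet at
$\pi(x)$ of a local section of $\mathcal V$ to the $k$-jet at $x$ of
the corresponding section of $\mathcal L$. Set
\[
\mathcal F_k:=\operatorname{Im}\theta_k\subseteq
\mathcal P^k_X(\mathcal L).
\]
Since $V\subseteq H^0(Y,\mathcal V)$, the map $j_k$ is the pullback of
the jet map $V_Y\to\mathcal P^k_Y(\mathcal V)$, followed by $\theta_k$.
Hence $j_k$ takes its values in $\mathcal F_k$.

\begin{lem}\label{lem}
For every $k\ge0$, the sheaf $\mathcal F_k$ is a subbundle of
$\mathcal P^k_X(\mathcal L)$ of rank $r_k$, and there is an exact
sequence
\begin{equation}\label{key}
0\to\pi^*S^k\Omega_Y\otimes\mathcal L\to\mathcal F_k\to
\pi^*\mathcal P^{k-1}_Y(\mathcal V)\to0.
\end{equation}
In particular $s_k\le r_k$, with equality if and only if
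$j_k\colon V_X\to\mathcal F_k$ is generically surjective.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the kernel of $\pi^*\mathcal V\to\mathcal L$, and
consider the subbundles
\begin{equation}\label{chain}
\mathcal R:=\pi^*S^k\Omega_Y\otimes\mathcal N\ \subseteq\
\pi^*(S^k\Omega_Y\otimes\mathcal V)\ \subseteq\
\pi^*\mathcal P^k_Y(\mathcal V).
\end{equation}
We claim that at every $x\in X$ the map on fibers $\theta_{k,x}$ has
kernel $\mathcal R(x)$.

Take local coordinates $u=(u_1,\dots,u_m)$ centered at $y=\pi(x)$, and
a frame $e_0,\dots,e_{n-m}$ of $\mathcal V$ near $y$ such that
$e_1(y),\dots,e_{n-m}(y)$ span $\mathcal N(x)$. Regard the $e_j$ as
sections of $\mathcal L$. Then $e_0$ trivializes $\mathcal L$ near $x$,
and the functions $v_j=e_j/e_0$, $j\ge1$, complete $u$ to a system of
local coordinates centered at $x$. The source of $\theta_{k,x}$ has the
basis $u^\alpha e_j$, with $|\alpha|\le k$ and $0\le j\le n-m$. Its
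target is $\mathbb C[u,v]/(u,v)^{k+1}$, and it acts by
\begin{equation}\label{monomials}
u^\alpha e_0\mapsto u^\alpha,\qquad
u^\alpha e_j\mapsto u^\alpha v_j\quad(j\ge1).
\end{equation}
These monomials are distinct, so those of degree at most $k$ are
linearly independent in the target, while the others are zero there.
The kernel is therefore spanned by the $u^\alpha e_j$ with $|\alpha|=k$
and $j\ge1$. These elements form a basis of $\mathcal R(x)$, which
proves the claim.

As $X$ is reduced, the claim shows that $\theta_k$ vanishes on
$\mathcal R$. It also shows that the induced map of vector bundles
$\pi^*\mathcal P^k_Y(\mathcal V)/\mathcal R\to
\mathcal P^k_X(\mathcal L)$ is injective on every fiber. So its image
$\mathcal F_k$ is a subbundle, isomorphic to
$\pi^*\mathcal P^k_Y(\mathcal V)/\mathcal R$. The two successive
quotients in \eqref{chain} are $\pi^*S^k\Omega_Y\otimes\mathcal L$ and,
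by \eqref{jets}, $\pi^*\mathcal P^{k-1}_Y(\mathcal V)$. This gives
\eqref{key}. Finally, the rank of $\mathcal F_k$ is the number of
monomials of degree at most $k$ in \eqref{monomials}, which is $r_k$.
\end{proof}

The lemma identifies the sheaves studied in \cite{LMP2}. There the
equality $s_k=r_k$ is assumed for all $k$ with $r_k\le N+1$; we need it
only for the order under consideration.

\begin{thm}\label{thm-sheaves}
Let $X\subset\mathbb P^N$ be a scroll as above, and let $k\ge1$ be such
that $s_k=r_k$. For $i\le k$ put
$\mathcal Q_i=\operatorname{Coker}\bigl(j_i\colon V_X\to
\mathcal P^i_X(\mathcal L)\bigr)$ and
$\mathcal E_i=\mathcal P^i_X(\mathcal L)^\vee/\mathcal Q_i^\vee$. Then:
\begin{itemize}
\item[(i)] $\mathcal Q_k^\vee$ is locally free of rank
$\binom{n+k}{n}-r_k$;
\item[(ii)] there are vector bundles $\mathcal T_k$, of rank
$t_k=(n-m)\binom{m+k-2}{m-1}+\binom{m+k-1}{m-1}$, and $\mathcal M_k$,
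of rank $\binom{n+k-1}{n-1}-t_k$, which fit into exact sequences
\begin{gather*}
0\to\mathcal Q_{k-1}^\vee\to\mathcal Q_k^\vee\to
\mathcal M_k^\vee\to0,\\
0\to\mathcal T_k\to S^k\Omega_X\otimes\mathcal L\to\mathcal M_k\to0;
\end{gather*}
\item[(iii)] $\mathcal E_k=\mathcal F_k^\vee$ is locally free of rank
$r_k$, and it fits into an exact sequence
\[
0\to\mathcal E_{k-1}\to\mathcal E_k\to\mathcal T_k^\vee\to0.
\]
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem} we have, for $i=k-1$ and $i=k$, an exact sequence of
vector bundles
\begin{equation}\label{quot}
0\to\mathcal F_i\to\mathcal P^i_X(\mathcal L)\to\mathcal C_i\to0.
\end{equation}
Truncation is surjective on the principal parts of $\mathcal V$ and
commutes with the maps $\theta_i$, so it maps $\mathcal F_k$ onto
$\mathcal F_{k-1}$. Hence $j_i\colon V_X\to\mathcal F_i$ is generically
surjective for both values of $i$. A local section of
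$\mathcal Q_i^\vee$ is a linear form on $\mathcal P^i_X(\mathcal L)$
that kills the image of $j_i$. Such a form kills $\mathcal F_i$ over a
dense open set, hence everywhere. Thus
$\mathcal Q_i^\vee=\mathcal C_i^\vee$ and
$\mathcal E_i=\mathcal F_i^\vee$, which proves (i) and the first part
of (iii).

Let $\mathcal T_k$ and $\mathcal M_k$ be the kernels of the surjections
of vector bundles $\mathcal F_k\to\mathcal F_{k-1}$ and
$\mathcal C_k\to\mathcal C_{k-1}$. They are vector bundles, and the
duals of their defining sequences are the sequence in (iii) and the
first sequence in (ii). The second sequence in (ii) follows from
\eqref{jets} and the snake lemma, applied to the truncation map between
the two sequences \eqref{quot}. The ranks follow from
$r_k-r_{k-1}=t_k$.
\end{proof}

By \eqref{monomials}, the fiber $\mathcal T_k(x)$ is spanned by the
monomials of degree $k$ that are at most linear in $v$. So
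$\mathcal T_k$ is the same subbundle of $S^k\Omega_X\otimes\mathcal L$
as in \cite{LMP2}.

For the class formula we use only Lemma~\ref{lem} and the case of
maximal minors of Porteous' formula
\cite[Theorem~14.4 and Example~14.4.1]{Fu}, which reads as follows.
\emph{Let $\varphi\colon\mathcal A\to\mathcal B$ be a map of vector
bundles of ranks $a\le b$ on a smooth variety, and let $D$ be the
subscheme defined by its $a\times a$ minors. If $D$ is empty or has
codimension $b-a+1$, then $D$ is Cohen--Macaulay and
$[D]=[c(\mathcal B)c(\mathcal A)^{-1}]_{b-a+1}$.} Here $[\ \cdot\ ]_d$
denotes the component of codimension $d$. The equality holds in the
Chow ring, and hence also in integral cohomology.

\begin{thm}\label{thm-class}
Let $X\subset\mathbb P^N$ be a scroll as above, let $k\ge1$ be such
that $s_k=r_k$, and put $\ell=N+2-r_k$. If $\Phi_k$ is empty or of
codimension $\ell$, then the scheme $\Phi_k$ is Cohen--Macaulay, and
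\[
[\Phi_k]=\Bigl[\,\prod_{i=0}^{k-1}
\pi^*c(S^iT_Y\otimes\mathcal V^\vee)^{-1}\cdot
c(\pi^*S^kT_Y\otimes\mathcal L^{-1})^{-1}\Bigr]_\ell .
\]
\end{thm}

\begin{proof}
Since $\mathcal F_k$ is locally a direct summand of
$\mathcal P^k_X(\mathcal L)$, the ideal of $r_k\times r_k$ minors of
$j_k$ does not change when we take $\mathcal F_k$ as the target.
Transposing, we see that $\Phi_k$ is defined by the maximal minors of
$\mathcal F_k^\vee\to V_X^\vee$, a map between bundles of ranks
$r_k=s_k\le N+1$. By Porteous' formula, $\Phi_k$ is Cohen--Macaulay and
$[\Phi_k]=[c(\mathcal F_k^\vee)^{-1}]_\ell$.

By \eqref{key} and \eqref{jets}, $\mathcal F_k$ has a filtration with
graded pieces
\begin{equation}\label{pieces}
\pi^*(S^i\Omega_Y\otimes\mathcal V)\quad(0\le i\le k-1)
\qquad\text{and}\qquad\pi^*S^k\Omega_Y\otimes\mathcal L .
\end{equation}
In characteristic zero $(S^i\Omega_Y)^\vee\cong S^iT_Y$, so the Whitney
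formula gives
\[
c(\mathcal F_k^\vee)=\prod_{i=0}^{k-1}
\pi^*c(S^iT_Y\otimes\mathcal V^\vee)\cdot
c(\pi^*S^kT_Y\otimes\mathcal L^{-1}).\qedhere
\]
\end{proof}

\noindent{\it Remark.} In \cite{LMP2} the scheme structure on $\Phi_k$
is defined by the maximal minors of $\mathcal E_k\to V_X^\vee$. By
Theorem~\ref{thm-sheaves}\,(iii), it is the one used here.

\section{The case $\ell=1$: the inflectional divisor}
\label{sec-divisor}

Suppose that $s_k=r_k=N+1$. Then $\Phi_k$ is the zero scheme of the
determinant of $V_X\to\mathcal F_k$, and its class is
$c_1(\mathcal F_k)$. The bundle $S^i\Omega_Y$ has rank
$\binom{m+i-1}{m-1}$ and first Chern class $\binom{m+i-1}{m}K_Y$.
Summing over the pieces \eqref{pieces}, and writing
$L=c_1(\mathcal L)$, we get
\[\textstyle
[\Phi_k]=\binom{m+k-1}{m-1}L
+\binom{m+k-1}{m}\pi^*\bigl(K_Y+c_1(\mathcal V)\bigr)
+(n-m+1)\binom{m+k-1}{m+1}\pi^*K_Y .
\]
For $k=2$ this is \cite[Theorem~6]{LMP2}. Sometimes \eqref{key} gives
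the divisor itself, as in the following example, whose case $k=2$ is
\cite[Example~5]{LMP2}.

\medskip
\noindent{\it Example.} Let $Y=\mathbb P^m$, $k\ge2$,
$\mathcal V=\mathcal O_Y(k-1)\oplus\mathcal O_Y(k)$ and
$V=H^0(Y,\mathcal V)$, so that $N+1=r_k$. A polynomial of degree at
most $d$ is the same thing as its $d$-jet at any point, so the jet map
$H^0(\mathcal O_Y(d))_Y\to\mathcal P^d_Y(\mathcal O_Y(d))$ is an
isomorphism. It follows that
$V_X\to\pi^*\mathcal P^{k-1}_Y(\mathcal V)$ is surjective, with kernel
$\pi^*S^k\Omega_Y\otimes\pi^*\mathcal O_Y(k)$. The map $j_k$ sends this
kernel to the subbundle $\pi^*S^k\Omega_Y\otimes\mathcal L$ in
\eqref{key} by $\mathrm{id}\otimes\tau$, where
$\tau\colon\pi^*\mathcal O_Y(k)\to\mathcal L$ is the equation of the
section $Y_0=\mathbb P(\mathcal O_Y(k-1))\subset X$. Taking
determinants, we find that $s_k=r_k$ and that
\[\textstyle
\Phi_k=\binom{m+k-1}{m-1}\,Y_0
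\]
as divisors. Since $[Y_0]=L-k\,\pi^*c_1(\mathcal O_Y(1))$, this agrees
with the class computed above.

\end{document}
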